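\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\Bad}{\mathbf{Bad}}\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal D}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\sys}{sys}\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Jarn\'{\i}k-type Inequalities in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bad_{m,n}(c)$ be the set of $m\times n$ matrices with approximation constant at least $c$. For the supremum norm, Dirichlet's theorem says that it is empty when $c>1$. We show that this is asymptotically sharp for square matrices, and for matrices of any fixed aspect ratio. For every $\kappa<1$, the set $\Bad_{m,n}(\kappa^{m+n})$ has Hausdorff dimension at least $(\frac12-o(1))mn$ and contains matrices with entries in a fixed number field. The reason is a general one: in high Cartesian powers of a convex body, a whole compact orbit of the diagonal group packs asymptotically as well as the best single lattice. We also prove Jarn\'{\i}k's lower bound with absolute constants, for all $m,n$ and all norms. This gives a Minkowski--Hlawka theorem for approximation constants.
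\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
Fix $m,n\in\N$, put $d=m+n$, and choose norms on $\R^m$ and $\R^n$, both written $|\cdot|$. Let $B\subset\R^d$ be the product of their unit balls and $V=\vol(B)$. The \emph{approximation constant} of a real $m\times n$ matrix $A$ is
\[
c(A)=\liminf_{q\in\Z^n,\ |q|\to\infty}\ |q|^n\min_{p\in\Z^m}|Aq+p|^m .
\]
We study the sets $\Bad_{m,n}(c)=\{A: c(A)\ge c\}$ and the \emph{Hurwitz constant} $\gamma_{m,n}=\sup_A c(A)$.

For $m=n=1$, Jarn\'{\i}k \cite{J} bounded the Hausdorff dimension of these sets from both sides. Weil \cite{W} proved such inequalities for vectors and for several dynamical systems, and Broderick and Kleinbock \cite{BK} proved them for matrices. Their sharp form, due to Hensley \cite{He} for $m=n=1$ and to Simmons \cite[Theorem 1.3]{Si} in general, is
\begin{equation}\label{simmons}
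mn-\dim\Bad_{m,n}(c)\ \sim\ \frac{1}{2\zeta(d)}\cdot\frac{mn}{d}\cdot cV\qquad(c\to0).
\end{equation}
In higher dimensions these results concern values of $c$ below an unspecified threshold. They do not address a question raised in \cite[\S1.3]{W}: for which $c$ is the dimension positive?

Behind this question lies the classical problem of the best constant in Dirichlet's theorem. For the supremum norms, $\gamma_{m,n}$ is known only in Hurwitz's case $\gamma_{1,1}=1/\sqrt5$. Dirichlet's bound $\gamma_{m,n}\le1$ was improved by Minkowski to
\[
\gamma_{m,n}\le\frac{m^mn^n}{d^d}\binom dm
\]
(see \cite[Ch.~II, Theorem 3A]{S}), which is about $(\pi n)^{-1/2}$ for square matrices. The published lower bounds that we know of are exponentially small in $d$, or smaller. For vectors they come from discriminants of number fields, following Furtw\"angler \cite{F} and Cassels \cite{C}; see \cite{Ba} for a survey. For square matrices, diagonal examples give $\gamma_{n,n}\ge5^{-n/2}$; compare the observation of Ward reported in \cite[\S1.2]{K}. Kleinbock \cite{K} recently showed that for $d\ge3$ the values $c(A)$ are dense in $[0,\gamma_{m,n}]$, but this does not locate the endpoint.

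\subsection{A sample of the main results}
Our main result closes the exponential gap for matrices of a fixed aspect ratio. It also shows that the matrices which come close to Dirichlet's bound form a large set.

\begin{theorem}\label{A}
Fix $a,b\in\N$, let $(m,n)=(ra,rb)$ and use the supremum norms. Let $0<\kappa<1$ and $\sigma=\min\{1,\log_2(1/\kappa)\}$. Then
\begin{equation}\label{profile}
\liminf_{r\to\infty}\frac{\dim\Bad_{m,n}(\kappa^{m+n})}{mn}\ \ge\ \frac{1+\sigma^2}2 .
\end{equation}
If $F\subset\R$ is a Galois extension of $\Q$ of degree $a+b$ and $r$ is large, then $\Bad_{m,n}(\kappa^{m+n})$ contains a matrix with entries in $F$. In particular
\[
\lim_{r\to\infty}\gamma_{m,n}^{1/(m+n)}=1 .
\]
For square matrices, $\gamma_{n,n}\ge\exp(-Cn^{5/6}\log n)$ for all $n\ge2$, with $C$ absolute.
\end{theorem}

Thus, in the limit, the dimension is full for $\kappa\le\frac12$ and at least half of full for every $\kappa<1$, while the set is empty for $\kappa>1$. For square matrices the examples can be taken over $\Q(\sqrt5)$.

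Theorem \ref{A} rests on a statement in the geometry of numbers. Let $B\subset\R^d$ be any symmetric convex body. A lattice is \emph{admissible} for $B$ if it has no nonzero point in the interior of $B$. The infimum of the covolumes of such lattices is the critical determinant $\Delta(B)$. Let $\cD$ be the group of positive diagonal $d\times d$ matrices of determinant one. It acts on $(\R^d)^r$ factor by factor. We regard a totally real field of degree $d$ as a subset of $\R^d$ through its $d$ embeddings.

\begin{theorem}\label{B}
Let $F$ be a totally real field of degree $d\ge2$, and let $\e>0$. For every large $r$ there is a lattice $\Lambda\subset F^r\subset(\R^d)^r$ with
\[
\covol(\Lambda)\le\big((1+\e)\Delta(B)\big)^r,
\]
such that the orbit $\cD\Lambda$ is compact and \emph{every} lattice in it is admissible for $B^r$.
\end{theorem}

For the cube, this gives a lattice in $(\R^r)^d$ of covolume at most $(1+\e)^r$ whose nonzero points all satisfy $\|x_1\|_\infty\cdots\|x_d\|_\infty\ge1$. By Minkowski's theorem no such lattice has covolume less than one. For other norms, the Hurwitz problem becomes asymptotically equivalent to the lattice packing problem.

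\begin{corollary}\label{C}
Fix norms on $\R^a$ and $\R^b$, and let $B$ be the product of their unit balls. Equip $\R^{ra}$ and $\R^{rb}$ with the maximum of the norms of the $r$ blocks. Then
\[
\lim_{r\to\infty}\gamma_{ra,rb}^{1/r}=\lim_{r\to\infty}\Delta(B^r)^{-1/r}.
\]
\end{corollary}

The second ingredient of Theorem \ref{A} holds for all shapes and all norms.

\begin{theorem}\label{D}
There is an absolute constant $C$ such that, for all $m,n$, all norms and all $c>0$ with $cV\le1/(Cnd)$,
\[
\dim\Bad_{m,n}(c)\ \ge\ mn-C\cdot\frac{mn}d\cdot cV .
\]
In particular $\gamma_{m,n}\ge1/(CndV)$.
\end{theorem}

By \eqref{simmons}, the dimension estimate is optimal up to the value of $C$. The bound on $\gamma_{m,n}$ should be compared with Minkowski's $\gamma_{m,n}\le2^d/V$. Since $\gamma_{m,n}\le1/\Delta(B)$, an exponential improvement of it for given norms would improve exponentially on the Minkowski--Hlawka bound for lattice packings of $B$.

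In \cite{W} the Diophantine inequality is imposed for all denominators, not only for large ones. For that version we can locate the domain of positivity.

\begin{corollary}\label{E}
Let $S_m(\kappa)$ be the set of $x\in\R^m$ with $\|x-p/q\|_\infty\ge\kappa q^{-1-1/m}$ for all $p\in\Z^m$ and $q\in\N$. It is empty for $\kappa>\frac12$. With an absolute constant $C$,
\[
\dim S_m(\kappa)\ge m-C(2\kappa)^m\qquad\text{whenever }(2\kappa)^m\le1/(Cm).
\]
Hence $\sup\{\kappa:\dim S_m(\kappa)>0\}=\frac12-O(\frac{\log m}m)$ as $m\to\infty$.
\end{corollary}

\subsection{Further remarks}
Theorem \ref{A} needs the common divisor $r$ to be large in terms of $a$ and $b$. For other shapes we prove only Theorem \ref{D}. We also prove no upper bound matching \eqref{profile} for $\frac12<\kappa<1$.

Several of our tools are old. Looking at the first nonzero coordinate is the usual way to see that triangular lattices pack cubes, as in Haj\'os's theorem \cite{Ha}. A relation supported on a convex polygon can be solved for any vertex, a device familiar from algebraic $\Z^2$-actions \cite{KS}. The Cantor construction is of the local lemma type used in \cite{PS,BV}, in the counting form of Rosenfeld \cite{R}. Lemma \ref{transfer} follows Davenport \cite{D} and Kleinbock \cite{K}. What appears to be new is to let different vertices of one polygon control different points of a torus orbit.

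\medskip
\emph{Outline of the paper.} Section \ref{axioms} introduces two conditions and derives from them a covolume bound and a dimension bound. Section \ref{apps} verifies the conditions and proves the results above.

\section{Coupled Lattices and the Axiomatic Approach}\label{axioms}

We first describe the idea in the simplest case. Suppose that a lattice $M$ has two sublattices $M_0$ and $M_1$, which are good packings at two different times. Place copies of $M$ along a path, and require the sum of two neighbouring entries to lie in $M_0$ and $M_1$ alternately. In a nonzero configuration, the leftmost nonzero entry must satisfy the congruence on its left by itself. The rightmost must satisfy the congruence on its right. So each entry is constrained by one sublattice when we read from the left, and by the other when we read from the right. After shifting every second copy in time, each reading certifies admissibility at one of the two times.

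There is only one congruence per entry. Up to a boundary term, the covolume is therefore that of a product of good packings. To serve $N$ times at once, we replace the two ends of an edge by the $N$ vertices of a convex polygon.

\subsection{The general framework}
For a lattice $\Lambda$ in a normed space, $\sys(\Lambda)$ is the least norm of a nonzero vector. Products of normed spaces carry the maximum of the norms. On $\R^d=\R^m\times\R^n$ put
\[
g_t=\begin{pmatrix}e^{t/m}I_m&0\\0&e^{-t/n}I_n\end{pmatrix},\qquad
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad
\ell(\Lambda)=\liminf_{t\to\infty}\frac{\sys(g_t\Lambda)^d}{\covol(\Lambda)} .
\]
Then $g_tu_Ag_{-t}=u_{e^{\beta t}A}$, where $\beta=\frac1m+\frac1n=\frac d{mn}$. We use two known facts about the space of unimodular lattices and its Haar probability measure.
\begin{itemize}
\item[(E)] If $A$ is uniformly distributed in a parallelepiped of matrices, the law of $g_tu_A\Z^d$ converges weakly to Haar measure as $t\to\infty$ \cite[Proposition 2.2.1]{KM}.
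\item[(S)] The lattices with a nonzero point in a given compact set $S$ have Haar measure at most $\vol(S)$ \cite{Sie}.
\end{itemize}
The first lemma is a form of Dani's correspondence; see also \cite{K}.

\begin{lemma}\label{dani}
We have $c(A)=\ell(u_A\Z^d)$. In particular $\gamma_{m,n}\le1/\Delta(B)$.
\end{lemma}
\begin{proof}
Suppose that $\sys(g_tu_A\Z^d)>\rho>0$ for all large $t$. For large $q$ choose $t$ with $e^{-t/n}|q|=\rho$. Then $e^{t/m}|Aq+p|>\rho$ for every $p$, so $c(A)\ge\rho^d$.

Conversely, let $c(A)>\rho^d>0$. The product $|y|^m|z|^n$ is $g_t$-invariant, so the vectors $g_tu_A(p,q)$ with large $q$ have norm at least $\rho$ for all $t$. For the finitely many other $q$, the quantity $|Aq+p|$ with $(p,q)\ne0$ is bounded away from zero, since an exact solution and its multiples would give $c(A)=0$. These vectors are long for large $t$.
\end{proof}

The next lemma allows us to start from any lattice in place of $\Z^d$.

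\begin{lemma}\label{transfer}
Let $\Lambda\subset\R^d$ be a lattice, let $0<c'<c$, and suppose that $E=\{A:\ell(u_A\Lambda)\ge c\}$ is nonempty. Then $\Bad_{m,n}(c')$ is nonempty and has dimension at least $\dim E$. If $0\in E$ and $\Lambda\subset F^d$ for a field $F\subset\R$, then $\Bad_{m,n}(c')$ contains a matrix with entries in $F$.
\end{lemma}
\begin{proof}
Dilate $\Lambda$ to be unimodular. If $P\in SL_d(\R)$ is block lower triangular, then $g_tPg_{-t}$ tends to the block diagonal part of $P$. So if $P$ is close enough to the identity, $\ell(P\Lambda')\ge(c'/c)\ell(\Lambda')$ for all lattices $\Lambda'$.

Assume first that $0\in E$. By (E) there are $t_0$ and $A_1$ with $g_{t_0}u_{A_1}\Z^d=S\Lambda$, where $S=(S_{ij})\in SL_d(\R)$ is as close to the identity as we wish. For $A$ in a small neighbourhood $W$ of $0$ put
\[
\phi(A)=(S_{11}A-S_{12})(S_{22}-S_{21}A)^{-1}.
\]
Then $\phi$ is bi-Lipschitz on $W$, and $P=u_{\phi(A)}Su_{-A}$ is block lower triangular and close to the identity. With $A^*=A_1+e^{-\beta t_0}\phi(A)$ we have
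\[
g_{t_0}u_{A^*}\Z^d=u_{\phi(A)}S\Lambda=Pu_A\Lambda .
\]
By Lemma \ref{dani}, $A^*\in\Bad_{m,n}(c')$ for all $A\in E\cap W$. Replacing $\Lambda$ by $u_{A_0}\Lambda$, we get the same near every $A_0\in E$. The dimension bound follows by countable stability.

For the last claim take $A=0$. Then $u_{A^*}=P'X$, where $P'$ is block lower triangular and $X$ is a basis matrix of the original lattice $\Lambda$. Comparing the top block rows gives $A^*=X_{11}^{-1}X_{12}$, which has entries in $F$.
\end{proof}

\subsection{The conditions and the main estimates}\label{conditions}
For the covolume bound, fix a norm on $\R^d$ and a set $\mathcal G\subset GL_d(\R)$. Let $G$ be an abelian group of order $N$ and $M\subset\R^d$ a lattice. For each $\theta\in G$ let $M_\theta\subset M$ be a sublattice of finite index and $T_\theta\in GL_d(\R)$. We require the following.
\begin{itemize}
\item[{[C]}] For every $g\in\mathcal G$ there is $k\in G$ such that $\sys(gT_\theta M_{\theta+k})\ge1$ for all $\theta\in G$.
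\end{itemize}
Choose a bijection $\nu:G\to\{1,\dots,N\}$ and put $e_k=(\nu(k),\nu(k)^2)\in\Z^2$. For $L\in\N$ let
\[
\Omega=\{1,\dots,L\}\times\{1,\dots,NL\}\times G\ \subset\ \Z^2\times G .
\]
Let $\Gamma_L$ be the group of functions $w:\Z^2\times G\to M$ which vanish outside $\Omega$ and satisfy
\begin{equation}\label{check}
\sum_{k\in G}w(z+e_k,\ \varphi-k)\ \in\ M_\varphi\qquad\text{for all }(z,\varphi)\in\Z^2\times G .
\end{equation}
The \emph{coupled lattice} is
\[
\Lambda_L=\big\{(T_\theta\,w(z,\theta))_{(z,\theta)\in\Omega}:\ w\in\Gamma_L\big\}\ \subset\ (\R^d)^{N^2L^2}.
\]

For the dimension bound, let $I_0\subset\R^D$ be a closed cube, and write $|\cdot|$ for Lebesgue measure on sets. Let $\beta>0$ and $j_0\in\N\cup\{0\}$. For $j\ge j_0$ let $\cQ_j$ be a subdivision of $I_0$ into equal closed cubes of side $O(e^{-\beta j})$, each subdivision refining the previous one. Let $X_j\subset\R^D$ be a set to be avoided. Denote by $Y_j$ the union of the cubes of $\cQ_j$ which meet $X_j$ and, if $j>j_0$, lie in a cube of $\cQ_{j-1}$ disjoint from $X_{j-1}$. Given $\e>0$ and an integer $h\ge2$, consider the following condition.
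\begin{itemize}
\item[{[$\e,h$]}] For $j_0\le j<j_0+h$ we have $|Y_j|\le\e|I_0|$. For $j\ge j_0+h$ we have $|Y_j\cap I|\le\e|I|$ for each $I\in\cQ_{j-h}$ disjoint from $X_{j-h}$.
\end{itemize}

\begin{theorem}\label{main}
\
\begin{itemize}
\item[{[CB]}] If $[\mathrm C]$ holds, then $\sys(g\Lambda_L)\ge1$ for all $g\in\mathcal G$, and
\[
\covol(\Lambda_L)\le\prod_{\theta\in G}\covol(T_\theta M_\theta)^{NL^2}\ [M:M_\theta]^{N(2NL+N^2)} .
\]
\item[{[LB]}] If $[\e,h]$ holds with $6\e h\le1$ and $4\e<\beta D$, then
\[
\dim\Big(I_0\setminus\bigcup_{j\ge j_0}X_j\Big)\ge D-4\e/\beta .
\]
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
\subsubsection{Proof of the covolume bound [CB]}
Condition \eqref{check} is void unless $1-N\le z_1<L$ and $1-N^2\le z_2<NL$. This leaves at most $N(L+N)^2$ values of $z$. Hence $\Gamma_L$ has index at most $\prod_\varphi[M:M_\varphi]^{N(L+N)^2}$ in $M^\Omega$. Each $\theta$ occurs at $NL^2$ points of $\Omega$, and
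\[
\covol(T_\theta M_\theta)=|\det T_\theta|\,\covol(M)\,[M:M_\theta].
\]
The covolume bound follows.

Now let $g\in\mathcal G$, let $k$ be given by [C], and let $0\ne w\in\Gamma_L$. The linear form $f(z)=2\nu(k)z_1-z_2$ satisfies
\[
f(e_{k'})-f(e_k)=-(\nu(k)-\nu(k'))^2<0\qquad(k'\ne k).
\]
Choose $(z,\theta)$ in the support of $w$ with $f(z)$ minimal, and apply \eqref{check} at $(z-e_k,\theta+k)$. The term with index $k$ is $w(z,\theta)$. Each other term is a value of $w$ at a point where $f$ is smaller than $f(z)$, so it vanishes. Therefore $0\ne w(z,\theta)\in M_{\theta+k}$, and [C] gives $|gT_\theta w(z,\theta)|\ge1$. \qed

\subsubsection{Proof of the lower bound [LB]}
Define $s$ by $e^{-\beta(D-s)}=1-3\e$. As $3\e\le\frac14$, we have $s\ge D-4\e/\beta>0$. Suppose that $S=I_0\setminus\bigcup X_j$ has $s$-dimensional Hausdorff measure zero. Cover it by sets $U_i$ of positive diameter with $\sum(\diam U_i)^s\le\eta$, where $\eta$ is small.

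Assign $U_i$ to the index $j$ for which $e^{-\beta(j+1)}<\diam U_i\le e^{-\beta j}$. If $\eta$ is small, then $j\ge j_0$. The cubes of $\cQ_j$ which meet a set assigned to $j$ have total measure $O(\eta e^{-\beta j(D-s)})$, uniformly in $j$ and $\eta$. For small $\eta$ this is at most $\e(1-3\e)^{j-j_0}|I_0|$.

Put $K_j=I_0$ for $j<j_0$. For $j\ge j_0$ let $K_j$ be the union of the cubes of $\cQ_j$ in $K_{j-1}$ which meet neither $X_j$ nor a set assigned to $j$. By $[\e,h]$,
\[
|K_j|\ge|K_{j-1}|-\e|K_{j-h}|-\e(1-3\e)^{j-j_0}|I_0| .
\]
We claim that $|K_j|\ge(1-3\e)|K_{j-1}|$ for all $j$. This is clear for $j<j_0$. If it holds before $j$, then $(1-3\e)^{j-j_0}|I_0|\le|K_{j-1}|$ and
\[
|K_{j-h}|\le(1-3\e)^{-h}|K_{j-1}|\le2|K_{j-1}|,
\]
which gives the claim for $j$. So the nested compact sets $K_j$ are nonempty. A point of their intersection belongs to $S$ but to no $U_i$, a contradiction. \qed

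\section{Applications}\label{apps}

\subsection{Compact orbits of the diagonal group}
We prove Theorem \ref{B}. Use the norm with unit ball $B$, and fix $\eta>0$. An element of $F$ acts on $\R^d$ as a diagonal matrix.

Take an admissible lattice of covolume less than $(1+\eta)\Delta(B)$ and dilate it by $1+2\eta$. Since $F$ is dense in $\R^d$, we can move a basis slightly into $F$. This gives a lattice $M\subset F$ with
\[
\sys(M)\ge1+\eta,\qquad\covol(M)\le(1+2\eta)^{d+1}\Delta(B).
\]
The ring $\cO=\{\alpha\in F:\alpha M\subset M\}$ is an order of $F$. Let $U$ be its group of totally positive units. Then $uM=M$ for $u\in U$, and $\cD/U$ is a compact torus by Dirichlet's unit theorem.

Choose a symmetric neighbourhood $\cN$ of the identity in the group of all positive diagonal matrices, so small that $|vx|\ge|x|/(1+\eta)$ for $v\in\cN^3$ and $x\in\R^d$. Choose a finite subgroup $G\subset\cD/U$, written additively and with representatives $a_\theta\in\cD$, which is so dense that
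\[
\text{for every $g\in\cD$ there is $k\in G$ with $ga_k\in U\cN$.}
\]
As $\cO$ is a lattice in $\R^d$, for a large real number $P$ we can find elements $\alpha_\theta\in\cO\cap Pa_\theta\cN$ for all $\theta\in G$. Put
\[
M_\theta=\alpha_\theta M,\qquad T_\theta=\alpha_\theta^{-1}.
\]
For $g$ and $k$ as above and any $\theta$, we have $a_{\theta+k}a_\theta^{-1}\in a_kU$. Hence $g\,\alpha_\theta^{-1}\alpha_{\theta+k}\in U\cN^3$. So $gT_\theta M_{\theta+k}=vM$ for some $v\in\cN^3$, and this lattice has systole at least one. This verifies [C] for $\mathcal G=\cD$.

Since $T_\theta M_\theta=M$, Theorem \ref{main} gives
\[
\covol(\Lambda_L)\le\covol(M)^{N^2L^2}e^{O(L)} .
\]
Given $r$, take $L=\lfloor\sqrt r/N\rfloor$, so that $r-N^2L^2=O(L)$. Fill the remaining factors with copies of a fixed integer multiple of the ring of integers $\cO_F$. A nonzero algebraic integer has norm at least one in absolute value, so $g\cO_F$ is admissible for the cube $[-1,1]^d$ for every $g\in\cD$. A suitable multiple therefore has the same property for $B$.

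The resulting lattice $\Lambda\subset F^r$ satisfies $\sys(g\Lambda)\ge1$ for all $g\in\cD$, and $\covol(\Lambda)\le\covol(M)^re^{O(\sqrt r)}$. The relations \eqref{check} are $\cO$-linear, so $U$ preserves $\Lambda$ and $\cD\Lambda$ is compact. Taking $\eta$ small and then $r$ large finishes the proof. \qed

\subsection{Hurwitz constants}
Let $(m,n)=(ra,rb)$ and identify $\R^m\times\R^n$ with $(\R^a\times\R^b)^r$. The flow $g_t$ acts on every factor by the same diagonal matrix of determinant one.

\subsubsection{Algebraic matrices}
Let $F$ be as in Theorem \ref{A}. It is totally real, and all its embeddings have image $F$. The cube $[-1,1]^{a+b}$ has critical determinant one. Theorem \ref{B} therefore gives a lattice with all coordinates in $F$ and $\ell(\Lambda)\ge(1+\e)^{-r}$. For small $\e$ this exceeds $\kappa^{m+n}$, and Lemma \ref{transfer} provides a matrix in $\Bad_{m,n}(\kappa^{m+n})$ with entries in $F$.

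Such fields exist in every degree, as subfields of real cyclotomic fields. Together with Dirichlet's bound, this shows that $\gamma_{m,n}^{1/(m+n)}\to1$.

\subsubsection{Proof of Corollary \ref{C}}
Direct sums show that $\Delta(B^{r+s})\le\Delta(B^r)\Delta(B^s)$. So $\Delta(B^r)^{1/r}$ converges, and the limit is positive by Minkowski's theorem. By Lemma \ref{dani}, $\gamma_{ra,rb}\le1/\Delta(B^r)$.

Conversely, fix $s$ and apply Theorem \ref{B} to the body $B^s$ with exponent $\lfloor r/s\rfloor$. Fill the fewer than $s$ remaining factors with a fixed lattice whose diagonal orbit is admissible for $B$. Lemma \ref{transfer} then gives
\[
\liminf_{r\to\infty}\gamma_{ra,rb}^{1/r}\ge\Delta(B^s)^{-1/s}.
\]
Let $s\to\infty$. \qed

\subsubsection{The rate for square matrices}
Let $a=b=1$ and let $r=n$ be large. We repeat the proof of Theorem \ref{B} with explicit data and absolute implied constants. Put
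\[
N=\lceil r^{1/6}\rceil,\qquad L=\lfloor\sqrt r/N\rfloor,\qquad\omega=\tfrac12\big(N+\sqrt{N^2+4}\big).
\]
The order $\cO=\Z[\omega]\subset\R^2$ has the basis $(1,1)$, $(\omega,-1/\omega)$, so its covering radius is at most $N$. Let $U$ be generated by the unit $\omega^2$. Take $G=\Z/N\Z$ and $a_k=\diag(\omega^{2k/N},\omega^{-2k/N})$ for $0\le k<N$.

Choose $\alpha_k\in\cO$ within distance $N$ of the diagonal of $N^5a_k$. The relative error in each coordinate is $O(N^{-2})$. For every $g\in\cD$ there is thus a $k$ such that, for all $\theta$, the matrix $g\alpha_\theta^{-1}\alpha_{\theta+k}$ is an element of $U$ times a diagonal matrix with entries $1+O(\frac{\log N}N)$.

The $\cO$-module $\diag(1/\omega,1)\cO$ has the basis $(1/\omega,1)$, $(1,-1/\omega)$. Its systole and its covolume are $1+O(1/N)$. Hence a dilate $M$ of it, by a factor $1+O(\frac{\log N}N)$, satisfies [C] with $M_\theta=\alpha_\theta M$ and $T_\theta=\alpha_\theta^{-1}$. Also $[M:M_\theta]\le2N^{10}$.

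Fill the remaining $O(N^2L)$ factors with $\Z[\frac{1+\sqrt5}2]$. By Theorem \ref{main}, the resulting lattice has systole at least one along its $g_t$-orbit, and
\[
\log\covol(\Lambda)\le O\Big(\frac{r\log N}N+N^2(2NL+N^2)\log N+N^2L\Big)=O(r^{5/6}\log r).
\]
Lemma \ref{transfer} gives the stated bound on $\gamma_{n,n}$. The finitely many small $n$ are covered by enlarging $C$.

\subsection{Jarn\'{\i}k's inequality with absolute constants}
Multiplying the norm on $\R^m$ by a constant does not change the product $cV$. To prove Theorem \ref{D} we may therefore assume that $c=1/e$, and that $Vnd$ is smaller than a small absolute constant. Put
\[
X_j=\{A:\ g_ju_A\Z^d\cap B\ne\{0\}\}.
\]
Suppose that $A\notin X_j$ and $e^{j-1}<|q|^n\le e^j$. Then $|Aq+p|^m>e^{-j}$ for all $p$, so
\begin{equation}\label{avoid}
|q|^n|Aq+p|^m>1/e .
\end{equation}
It is thus enough to avoid $X_j$ for all large $j$.

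Choose Auerbach bases of $\R^m$ and $\R^n$, that is, bases for which the basis vectors and the coordinate functionals all have norm one. Cubes of matrices refer to the entries $A_{ik}$ in these bases. The operator norm satisfies
\[
\max|A_{ik}|\le|A|\le mn\max|A_{ik}| .
\]
Let $B^+=\{(y,z):|y|\le1+\frac1m,\ |z|\le1\}$, and set
\[
\mu=d\,2^d/V,\qquad h=\lceil n\log(32\mu d^5)\rceil .
\]

\begin{lemma}\label{count}
Let $\Lambda$ be a unimodular lattice with $\sys(\Lambda)\ge1$. Let $J$ be a cube of matrices which contains $0$ and has side $\lambda\in(\frac1{2m^2n},\frac1{m^2n}]$. The set of $A\in J$ for which $g_hu_A\Lambda$ has a point $(y,z)\in B^+$ with $|z|\ge\frac13$ has measure at most $41V|J|$.
\end{lemma}
\begin{proof}
By Minkowski's second theorem, all successive minima of $\Lambda$ are at most $2^d/V$. So $\Lambda$ has a measurable fundamental domain $\Pi\subset\mu B$, of volume one.

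Put $Z=e^{h/n}\ge32\mu d^5$. Let $J^+$ be the cube concentric with $J$ and of side $(1+\frac1{mn})\lambda$. For $v=(y,z)\in\R^d$ define
\[
\psi(v)=\big|\{A\in J: e^{h/m}|y+Az|\le1+\tfrac1m\}\big|
\]
if $Z/3\le|z|\le Z$, and $\psi(v)=0$ otherwise. Define $\psi^+$ in the same way, with $J^+$ in place of $J$ and on the range $|z|\le(1+\frac1n)Z$. The measure in question is at most $\sum_{v\in\Lambda}\psi(v)$.

We claim that $\psi(v)\le2\psi^+(v')$ whenever $v'=(y',z')$ satisfies $|v-v'|\le\mu$. We may assume that $Z/3\le|z|\le Z$, so that $Z/4\le|z'|\le(1+\frac1n)Z$. Choose a linear form $\xi$ on $\R^n$ with $\xi(z')=1$ and $|\xi|\le4/Z$. For $A\in J$ put
\[
A'=A+\big(y-y'+A(z-z')\big)\,\xi .
\]
Then $y'+A'z'=y+Az$. Since $|A|\le1$, we have $|A'-A|\le8\mu/Z\le\lambda/(2mn)$, so $A'\in J^+$. The affine map $A\mapsto A'$ has Jacobian
\[
(1+\xi(z-z'))^m\ge(1-4\mu/Z)^m\ge\tfrac12 .
\]
This proves the claim.

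Average the claim over $v'\in v+\Pi$ and sum over $v\in\Lambda$. Integrating first in $y$, and using $Z^n=e^h$, we get
\[
\sum_{v\in\Lambda}\psi(v)\le2\int_{\R^d}\psi^+=2\,|J^+|\,(1+\tfrac1m)^m(1+\tfrac1n)^n\,V\le2e^3V|J| .\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{D}}
Let $I_0$ be a cube of matrices of side at least one. For $j\ge0$ let $\cQ_j$ be its dyadic subdivision with side in $(\lambda_j/2,\lambda_j]$, where $\lambda_j=e^{-\beta j}/(m^2n)$. We verify $[\e,h]$ with $\e=41V$.

Two matrices in a cube of $\cQ_j$ differ by at most $e^{-\beta j}/m$ in operator norm. So if $A\in Y_j$, then $g_ju_A\Z^d$ has a nonzero point $(y,z)\in B^+$. If $j>j_0$, then $|z|>e^{-1/n}>\frac13$. Otherwise $g_{-1}$ would move this point into $B$, although $A\notin X_{j-1}$.

The lattices with a nonzero point in $B^+$ form a closed set. By (S) its Haar measure is at most $\vol(B^+)\le eV$. By (E), the first part of $[\e,h]$ holds when $j_0$ is large.

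For the second part, let $I\in\cQ_{j-h}$ be disjoint from $X_{j-h}$, and pick $A_0\in I$. The lattice $\Lambda=g_{j-h}u_{A_0}\Z^d$ has systole at least one. For $A\in I$,
\[
g_ju_A\Z^d=g_hu_{\tilde A}\Lambda,\qquad\tilde A=e^{\beta(j-h)}(A-A_0),
\]
and $\tilde A$ ranges over a cube $J$ as in Lemma \ref{count}. That lemma gives $|Y_j\cap I|\le\e|I|$.

Finally $h=O\big(n(d+\log\frac1V)\big)$, so $6\e h\le1$ when $Vnd$ is small enough. Also $4\e<d=\beta mn$. By Theorem \ref{main} and \eqref{avoid},
\[
\dim\Bad_{m,n}(1/e)\ge mn-164\,V\,\frac{mn}d .
\]
This is the assertion. \qed

\subsubsection{Proof of Corollary \ref{E}}
For $\kappa>\frac12$ the defining inequality already fails at $q=1$. For the lower bound take $n=1$ and $B=[-\rho,\rho]^m\times[-1,1]$, where $\rho^m=e\kappa^m$. Then $V=2e(2\kappa)^m$. We run the preceding proof with $I_0=[0,1]^m$ and $j_0=0$. Only the first part of $[\e,h]$ needs a new argument.

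Since $V$ is small, $(1+\frac1m)\rho<1$. So a nonzero point of $g_ju_x\Z^d$ in $B^+$ has $q\ne0$, and by symmetry we may take $1\le q\le e^j$. For each such $q$, the point $qx$ is uniformly distributed modulo $\Z^m$ as $x$ ranges over $I_0$. Hence
\[
|Y_j|\le e^j\cdot e^{-j}(1+\tfrac1m)^m(2\rho)^m\,|I_0|\le\e|I_0| .
\]
Now \eqref{avoid} holds for every $q\ge1$. In the supremum norm it reads $q\|qx+p\|_\infty^m>\kappa^m$. The dimension bound follows as before, and the last statement follows by taking $(2\kappa)^m=1/(Cm)$. \qed

\subsection{The dimension beyond the Minkowski--Hlawka bound}
It remains to prove \eqref{profile}. Fix $0<\sigma'<\sigma$. As $2^\sigma\kappa\le1$, there is $\eta>0$ with $(1+\eta)2^{\sigma'}\kappa<1$.

By Theorem \ref{B} there are $s\ge2$ and a lattice $\Lambda'\subset\R^{sa}\times\R^{sb}$, of covolume at most $(1+\eta)^{s(a+b)}$, whose $g_t$-orbit has systole at least one. Let $\Lambda''\subset\R^a\times\R^b$ be the ring of integers of a totally real field of degree $a+b$. Its orbit also has systole at least one.

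For large $r$ write $r=r_0+r_1+\dots+r_R$, where $r_0=\lfloor\sigma'r\rfloor$, every other $r_i$ equals $s$ or $1$, and fewer than $s$ of them equal $1$. Split $\R^m\times\R^n$ into the blocks $\R^{r_ia}\times\R^{r_ib}$. On each block, $g_t$ acts as the flow of that block with time rescaled.

Let $d_0=r_0(a+b)$ and $c_0=2^{-d_0}/(Cd_0^2)$, with $C$ from Theorem \ref{D}. By that theorem, $E_0=\Bad_{r_0a,r_0b}(c_0)$ has dimension at least $abr_0^2-1$. Let $\Lambda$ be the direct sum of $c_0^{-1/d_0}\Z^{d_0}$ in block $0$ and of copies of $\Lambda'$ and $\Lambda''$ in the other blocks. For large $r$,
\[
\covol(\Lambda)\le O(r^2)\,2^{\sigma'd}(1+\eta)^d<\kappa^{-d}.
\]

Let $E$ be the set of block matrices $A=(A_{ik})_{0\le i,k\le R}$ such that
\[
A_{00}\in E_0,\qquad A_{ii}=0\quad(i\ge1),\qquad A_{ik}=0\quad(i>k).
\]
The blocks above the diagonal are arbitrary. For $0\ne v\in\Lambda$ let $i$ be the largest index with $v_i\ne0$. The $i$-th component of $g_tu_Av$ is $g_tu_{A_{ii}}v_i$. For $i\ge1$ it has norm at least one. For $i=0$ it has norm at least $1-o(1)$ as $t\to\infty$, uniformly in $v$, by Lemma \ref{dani}. Hence
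\[
\ell(u_A\Lambda)\ge1/\covol(\Lambda)>\kappa^d\qquad\text{for all }A\in E .
\]

The blocks above the diagonal contain $\frac{ab}2(r^2-\sum_ir_i^2)$ entries, and $\sum_ir_i^2\le r_0^2+sr$. Lemma \ref{transfer} therefore gives
\[
\dim\Bad_{m,n}(\kappa^d)\ \ge\ \dim E\ \ge\ \frac{ab}2\,\big(r^2+r_0^2-sr\big)-1 .
\]
Divide by $mn=abr^2$, let $r\to\infty$, and then let $\sigma'\to\sigma$. This proves \eqref{profile} and completes the proof of Theorem \ref{A}. \qed

\begin{thebibliography}{99}
\bibitem{BV} D. Badziahin, S. Velani, \emph{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. 228 (2011).
\bibitem{Ba} Yu. Basalov, \emph{On estimating the constant of simultaneous Diophantine approximation}, arXiv:1804.05385.
\bibitem{BK} R. Broderick, D. Kleinbock, \emph{Dimension estimates for sets of uniformly badly approximable systems of linear forms}, Int. J. Number Theory 11 (2015).
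\bibitem{C} J. W. S. Cassels, \emph{Simultaneous Diophantine approximation}, J. London Math. Soc. 30 (1955).
\bibitem{D} H. Davenport, \emph{On a theorem of Furtw\"angler}, J. London Math. Soc. 30 (1955).
\bibitem{F} Ph. Furtw\"angler, \emph{\"Uber die simultane Approximation von Irrationalzahlen}, Math. Ann. 96 (1927).
\bibitem{Ha} G. Haj\'os, \emph{\"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter}, Math. Z. 47 (1941).
\bibitem{He} D. Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory 40 (1992).
\bibitem{J} V. Jarn\'{\i}k, \emph{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. 36 (1928).
\bibitem{KS} B. Kitchens, K. Schmidt, \emph{Markov subgroups of $(\Z/2\Z)^{\Z^2}$}, Contemp. Math. 135 (1992).
\bibitem{K} D. Kleinbock, \emph{Density of the multidimensional Lagrange spectrum}, arXiv:2608.30735.
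\bibitem{KM} D. Kleinbock, G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).
\bibitem{PS} Y. Peres, W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. London Math. Soc. 42 (2010).
\bibitem{R} M. Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. 27 (2020).
\bibitem{S} W. M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.
\bibitem{Sie} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945).
\bibitem{Si} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'{\i}k--Schmidt theorem in Diophantine approximation}, Math. Proc. Cambridge Philos. Soc. 164 (2018).
\bibitem{W} S. Weil, \emph{Jarn\'{\i}k-type inequalities}, Proc. London Math. Soc. 110 (2015).
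\end{thebibliography}
\end{document}
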